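\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A short proof of quantitative unique continuation for \\ complex-valued drift equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35J47, 35B60, 35J05}
\keywords{Carleman estimates, Beltrami systems, quantitative unique continuation}

\begin{document}

\begin{abstract}
Davey, Kenig and Wang proved the lower bound $\exp(-R^{1+\eps})$ at infinity for solutions to $\Delta u = W\cdot\nabla u$ in $\R^2$, when the real part of $W$ lies in $L^{q_1}$, $2\le q_1\le\infty$, and its imaginary part decays rapidly.
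We give a short proof of their theorem.
The real part of the drift is removed once, on the whole plane, and the remainder is absorbed by an $L^2$ estimate that follows from integration by parts.
No iteration is needed, and the exponent $1+\eps$ improves to $1-2/q_1$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a complex-valued solution to the drift equation
\begin{equation}\label{PDE}
-\Delta u + W\cdot\nabla u = 0 \quad\text{in } \R^2
\end{equation}
can decay at infinity. The decay is measured by
$$
M(R) = \inf_{|z_0|=R}\norm{u}_{L^\infty(B_1(z_0))},
$$
where $B_r(x)$ is the disc with center $x$ and radius $r$, and $B_r=B_r(0)$.

The question goes back to Landis, who conjectured that a non-trivial solution to $\Delta u=Vu$ with bounded $V$ cannot decay like $\exp(-|x|^{1+\eps})$.
Meshkov \cite{M92} found complex-valued counterexamples and identified $4/3$ as the correct exponent, and Bourgain and Kenig \cite{BK05} proved the corresponding lower bound for $M(R)$.
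For real-valued equations in the plane, the conjecture was proved by Kenig, Silvestre and Wang \cite{KSW15} when $V\ge0$, and by Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} in general.

Drift equations show a similar gap between the real and complex settings.
If $W\in L^q$ is real and $u$ is bounded and normalized, then by \cite{KSW15,KW15}, for large $R$,
\begin{equation}\label{real}
M(R)\ge \exp(-CR^{1-2/q}\log R)\quad (2<q\le\infty), \qquad M(R)\ge R^{-C}\quad (q=2).
\end{equation}
For complex $W\in L^\infty$, the optimal exponent is $2$; see \cite{Dav14}.
Davey, Kenig and Wang \cite{DKW22} studied an intermediate class of drifts $W=W_1+iW_2$, where $W_j:\R^2\to\R^2$.
Given $q_1\in[2,\infty]$, $q_2\in(2,\infty]$ and $c_0,\delta_0>0$, set $\gamma=1-\frac2{q_1}\in[0,1]$. Their hypotheses are
\begin{align}
&\norm{W_1}_{L^{q_1}(\R^2)}\le 1, \label{W1}\\
&\norm{W_2}_{L^{q_2}(B_1(x))}\le \exp\big(-c_0|x|^{\gamma+\delta_0}\big)\quad\text{for all } x\in\R^2. \label{W2}
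\end{align}
Their main result, \cite[Theorem 1]{DKW22}, is the last assertion of the following theorem.

\begin{thm}\label{main}
Let $W$ satisfy \eqref{W1} and \eqref{W2}. Let $u:\R^2\to\C$ be a solution to \eqref{PDE} such that
\begin{align}
&|u(z)|\le\exp(C_0|z|^\gamma), \label{upper}\\
&\norm{\nabla u}_{L^{t_0}(B_1)}\ge1, \label{normed}
\end{align}
where $t_0\in[1,2]$, and $t_0<2$ if $q_1=2$.
Then there is $C=C(C_0,q_1,q_2,c_0,\delta_0,t_0)$ such that
\begin{equation}\label{result}
M(R)\ge\exp\big(-CR^{1-2/q_1}(\log R)^2\big)\quad\text{for all } R\ge2.
\end{equation}
In particular, $M(R)\ge\exp(-R^{1+\eps})$ for every $\eps>0$ and every $R\ge\tilde R(C_0,q_1,q_2,c_0,\delta_0,t_0,\eps)$.
\end{thm}

\begin{rem}
A solution is a function in $W^{2,s}_\loc$, for some $s>1$, that satisfies \eqref{PDE} almost everywhere.
If $q_1>2$, this includes every $W^{1,2}_\loc$ weak solution, because $W\cdot\nabla u\in L^s_\loc$ for some $s>1$.
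If $q_1=2$, it includes every weak solution with $\nabla u\in L^m_\loc$ for some $m>2$, and so the class $W^{2,2}_\loc$ used in \cite{KW15}.
The statement in \cite{DKW22} does not name a class. An example in Section \ref{infinity} shows that for $q_1=2$ it cannot be extended to all $W^{1,2}_\loc$ weak solutions.
\end{rem}

For $q_1<\infty$, the proof even gives the real-valued rates \eqref{real}, as we explain in Section \ref{infinity}.
Thus a rapidly decaying imaginary part does not raise the exponent.

The proof in \cite{DKW22} begins with an $L^p$--$L^2$ Carleman estimate for $\dbar$, obtained by a spectral decomposition.
From it the authors derive two order of vanishing theorems.
These are rescaled and iterated to bring the exponent down to $1+\eps$, with separate schemes for $q_1>2$ and $q_1=2$.
We use none of these steps.
We keep their reduction to a Beltrami system, in which $W_1$ is removed by two exponential factors, but we construct these factors once on all of $\R^2$.
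Their size at $z$ is roughly $\exp(|z|^\gamma)$ at most, so by \eqref{W2} the coefficient $g$ of the new system still decays.
For such systems we have the following three-ball inequality, which requires no smallness of $g$.

\begin{thm}\label{threeball}
Let $q\in(2,\infty)$ and let $g\ge0$ satisfy $\norm{g}_{L^q(B_1(x))}\le A(1+|x|)^{-2}$ for all $x\in\R^2$.
Let $w:\R^2\to\C^2$ belong to $W^{1,1}_\loc\cap L^\infty_\loc$ and satisfy $|\dbar w|\le g|w|$.
If $|z_0|=R\ge2$, $\rho\ge4R$ and $N\in\N$, then
\begin{equation}\label{3b}
\norm{w}_{L^2(B_1)}\le\rho^{C}\Big[(16R)^N\norm{w}_{L^2(B_{1/4}(z_0))}+(2R/\rho)^N\norm{w}_{L^2(B_{3\rho})}\Big],
\end{equation}
where $C=C(q,A)$.
\end{thm}

The point is to use a Carleman weight whose Laplacian dominates $g^2$.
Since $g$ decays, such a weight costs only a power of $\rho$.

The individual tools are not new.
The exponential factors come from the similarity principle \cite{V62}, as used in \cite{KSW15,KW15,DKW22}, and the use of Trudinger's inequality when $q_1=2$ follows \cite{KW15}.
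The convergence factor that we put in the Cauchy kernel is the classical one from the Mittag-Leffler theorem.
The Carleman estimate is the one-variable case of H\"ormander's weighted inequality \cite{H65}, which Donnelly and Fefferman \cite{DF90} used with tailored weights to study eigenfunctions on surfaces.
Division by $(z-z_0)^N$ is the usual route to Hadamard's three-circle theorem.
Qualitative unique continuation for vector-valued solutions to $|\dbar w|\le g|w|$ with $g\in L^2$, at a point and at infinity, was proved by Pan and Zhang \cite{PZ22,PZ26}.
Our contribution is the combination of the global reduction with a weight built from $g$.
Apart from standard facts about Sobolev spaces and the Cauchy transform, the only result that we quote is Trudinger's inequality.

Section \ref{systems} proves Theorem \ref{threeball}, and Section \ref{reduction} reduces \eqref{PDE} to a system of that kind.
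Theorem \ref{main} is deduced in Section \ref{infinity}.
The Carleman estimate is proved in Section \ref{carleman}.
We identify $\R^2$ with $\C$ and write $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$.

\section{Estimates for Beltrami systems}\label{systems}

We use the following Carleman estimate, whose proof is in Section \ref{carleman}.

\begin{lem}\label{carl}
Let $\phi:\R^2\to\R$ be continuous with $\Delta\phi\in L^1_\loc$.
If $f:\R^2\to\C^2$ is bounded and compactly supported, and $\dbar f\in L^2$, then
\begin{equation}\label{carlEst}
\int|f|^2e^\phi\,\Delta\phi\le4\int|\dbar f|^2e^\phi.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{threeball}]
Define
$$
\mu=8g^2+\mathbf 1_{B_1},\qquad \phi(z)=\frac1{2\pi}\int\log|z-\zeta|\,\mu(\zeta)\,d\zeta.
$$
We have $\norm{\mu}_{L^{q/2}(B_1(x))}\le C(1+|x|)^{-4}$ for all $x$, and therefore $\int\mu(\zeta)\log(2+|\zeta|)\,d\zeta\le C$.
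In the integral defining $\phi$, use H\"older's inequality where $|z-\zeta|<1$, and use $0\le\log|z-\zeta|\le\log(2+|z|)+\log(2+|\zeta|)$ elsewhere.
This shows that $\phi$ is continuous, with
\begin{equation}\label{phi}
\Delta\phi=\mu,\qquad|\phi(z)|\le C\log(2+|z|).
\end{equation}

Let $\chi$ be a smooth cutoff supported in $\{\frac18<|z-z_0|<2\rho\}$, equal to $1$ on $\{\frac14\le|z-z_0|\le\rho\}$, with $|\nabla\chi|\le C$.
Set $f=\chi\,(z-z_0)^{-N}w$.
Since $(z-z_0)^{-N}$ is holomorphic on the support of $\chi$,
$$
4|\dbar f|^2\le8g^2|f|^2+8|\dbar\chi|^2|z-z_0|^{-2N}|w|^2.
$$
The right side is integrable because $w$ is locally bounded.
When we insert this in \eqref{carlEst}, the terms containing $8g^2$ cancel, leaving
$$
\int_{B_1}|f|^2e^\phi\le8\int|\dbar\chi|^2|z-z_0|^{-2N}|w|^2e^\phi.
$$
On $B_1$ we have $\chi=1$ and $|z-z_0|\le2R$.
The function $\dbar\chi$ vanishes outside the annuli $\{\frac18\le|z-z_0|\le\frac14\}$ and $\{\rho\le|z-z_0|\le2\rho\}$.
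All of these sets lie in $B_{3\rho}$, where $e^{|\phi|}\le\rho^C$ by \eqref{phi}. Hence
$$
(2R)^{-N}\norm{w}_{L^2(B_1)}\le\rho^C\Big[8^N\norm{w}_{L^2(B_{1/4}(z_0))}+\rho^{-N}\norm{w}_{L^2(B_{3\rho})}\Big],
$$
which is \eqref{3b}.
\end{proof}

\section{Reduction of the drift equation}\label{reduction}

From now on, constants depend only on the parameters in Theorem \ref{main} and on the Lebesgue exponents in use. Set
$$
\Lambda(r)=(2+r)^\gamma\log(2+r).
$$
Recall that the Cauchy transform $Tf(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}\,d\zeta$ satisfies $\dbar Tf=f$.
We first solve $\dbar h=a$ in the whole plane with control of the growth of $h$.

\begin{lem}\label{gauge}
If $\norm{a}_{L^{q_1}(\R^2)}\le1$, then there is $h\in W^{1,2}_\loc(\R^2)$ with $\dbar h=a$ and
\begin{equation}\label{hBound}
\big\|e^{|h|}\big\|_{L^m(B_1(x))}\le e^{C\Lambda(|x|)}\quad\text{for all } x\in\R^2.
\end{equation}
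Here $m$ is any finite exponent, and $m=\infty$ is allowed if $q_1>2$.
\end{lem}

\begin{proof}
Let $p$ be the exponent dual to $q_1$, so that $2/p=1+\gamma$.
Take $k=1$ if $q_1<\infty$ and $k=2$ if $q_1=\infty$. Then $kp\le2<(k+1)p$. The function
$$
h=T\big(a\mathbf 1_{B_1}\big)+z^k\,T\big(\zeta^{-k}a\mathbf 1_{\R^2\setminus B_1}\big)
$$
is well defined because $(k+1)p>2$.
It solves $\dbar h=a$, and it belongs to $W^{1,2}_\loc$ because $a\in L^2_\loc$. Moreover,
$$
|h(z)|\le C\int K_z(\zeta)|a(\zeta)|\,d\zeta,\qquad K_z(\zeta)=\Big(\frac{1+|z|}{1+|\zeta|}\Big)^k\frac1{|z-\zeta|}.
$$
With $r=2+|z|$, we have
$$
K_z(\zeta)\le C\begin{cases}
|z-\zeta|^{-1}&\text{if } |z-\zeta|<r/4,\\
r^{k-1}(1+|\zeta|)^{-k}&\text{if } |z-\zeta|\ge r/4 \text{ and } |\zeta|\le2r,\\
r^k|\zeta|^{-k-1}&\text{if } |\zeta|>2r.
\end{cases}
$$
Integrating each bound in polar coordinates gives $\norm{K_z}_{L^p(\R^2\setminus B_1(z))}\le Cr^\gamma\log r$.
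The logarithm is needed only if $p=2$ or $kp=2$, that is, if $q_1\in\{2,\infty\}$.
Since $K_z(\zeta)\le C|z-\zeta|^{-1}$ on $B_1(z)$, H\"older's inequality shows that for $z\in B_1(x)$,
$$
|h(z)|\le C\Lambda(|x|)+CJ(z),\qquad J(z)=\int_{B_2(x)}\frac{|a(\zeta)|}{|z-\zeta|}\,d\zeta.
$$
If $q_1>2$, then $J\le C$ by H\"older's inequality.
If $q_1=2$, Trudinger's inequality \cite[Lemma 7.13]{GT} states that $\norm{a}_{L^2(B_2(x))}\le1$ implies $\int_{B_2(x)}\exp(cJ^2)\le C$, with absolute constants $c,C>0$.
In either case \eqref{hBound} follows.
\end{proof}

Now we remove $W_1$ from the equation.

\begin{prop}\label{reduce}
Under the hypotheses of Theorem \ref{main}, there are $w$ and $g$ that satisfy the hypotheses of Theorem \ref{threeball}, with $q$ and $A$ depending only on the parameters, such that
\begin{equation}\label{compare}
\norm{w}_{L^2(B_1)}\ge C^{-1},\qquad
\norm{w}_{L^2(B_{1/4}(x))}\le e^{C\Lambda(|x|)}\norm{u}_{L^\infty(B_1(x))}\quad\text{for all } x\in\R^2.
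\end{equation}
\end{prop}

\begin{proof}
Write $u=u_1+iu_2$ with $u_j$ real, and set $v_j=2\partial u_j$. Then $|v_j|=|\nabla u_j|$, and \eqref{PDE} reads
$$
2\dbar v_1=W_1\cdot\nabla u_1-W_2\cdot\nabla u_2,\qquad 2\dbar v_2=W_1\cdot\nabla u_2+W_2\cdot\nabla u_1.
$$
Let $a_j=W_1\cdot\nabla u_j/(2v_j)$ where $v_j\ne0$, and $a_j=0$ elsewhere.
Then $|a_j|\le|W_1|$ and $|\dbar v_j-a_jv_j|\le|W_2||v_{3-j}|$.
Let $h_j$ be the solution to $\dbar h_j=a_j$ given by Lemma \ref{gauge}, and define
$$
w=(e^{-h_1}v_1,\,e^{-h_2}v_2),\qquad E=e^{|h_1|+|h_2|},\qquad g=E|W_2|.
$$
By Lemma \ref{gauge}, $e^{-h_j}\in W^{1,t}_\loc$ for every $t<2$.
Since $v_j\in W^{1,s}_\loc$ with $s>1$, the Sobolev embedding shows that $w\in W^{1,1}_\loc$ and that the product rule applies.
It gives $|\dbar w_j|\le|e^{-h_j}||W_2||v_{3-j}|$, where $v_{3-j}=e^{h_{3-j}}w_{3-j}$. Thus
\begin{equation}\label{pointwise}
E^{-1}|\nabla u|\le|w|\le E|\nabla u|,\qquad|\dbar w|\le g\min\{|w|,|\nabla u|\}.
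\end{equation}
By the Cauchy--Schwarz inequality, $E$ satisfies the same bounds \eqref{hBound} as $e^{|h|}$.
Fix $q\in(2,q_2)$. H\"older's inequality and \eqref{W2} give the required decay of $g$:
$$
\norm{g}_{L^q(B_1(x))}\le\exp\big(C\Lambda(|x|)-c_0|x|^{\gamma+\delta_0}\big)\le A(1+|x|)^{-2}.
$$

For the first inequality in \eqref{compare}, let $\frac1m=\frac1{t_0}-\frac12$.
This exponent is allowed in \eqref{hBound}, since $t_0<2$ when $q_1=2$. By \eqref{normed} and \eqref{pointwise},
$$
1\le\norm{E}_{L^m(B_1)}\norm{w}_{L^2(B_1)}\le C\norm{w}_{L^2(B_1)}.
$$

For the second, let $\eta$ be a smooth cutoff supported in $B_{1/2}(x)$ and equal to $1$ on $B_{1/4}(x)$.
Since $\eta w=T\dbar(\eta w)$, Young's inequality gives
\begin{equation}\label{young}
\norm{\eta w}_{L^m}\le C\norm{\dbar(\eta w)}_{L^p}\quad\text{whenever } 0\le\tfrac1p-\tfrac1m<\tfrac12.
\end{equation}
Take $m=2$ and $\frac1p=\frac12+\frac1q$.
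By \eqref{pointwise}, $|\dbar(\eta w)|\le C(E+g)|\nabla u|$, so
$$
\norm{w}_{L^2(B_{1/4}(x))}\le C\norm{E+g}_{L^q(B_1(x))}\norm{\nabla u}_{L^2(B_{1/2}(x))}\le e^{C\Lambda(|x|)}\norm{\nabla u}_{L^2(B_{1/2}(x))}.
$$
Next let $\psi$ be a smooth cutoff supported in $B_1(x)$ and equal to $1$ on $B_{1/2}(x)$.
Testing \eqref{PDE} with $\psi^2\bar u$ gives the Caccioppoli inequality
$$
\norm{\psi\nabla u}_{L^2}\le\big(2\norm{\nabla\psi}_{L^2}+\norm{\psi W}_{L^2}\big)\norm{u}_{L^\infty(B_1(x))}\le C\norm{u}_{L^\infty(B_1(x))}.
$$
This proves \eqref{compare}.

It remains to see that $w$ is locally bounded.
If $w\in L^m_\loc$ with $m\ge2$, then $|\dbar(\eta w)|\le C(1+g)|w|$ shows that $\dbar(\eta w)\in L^p$ for $\frac1p=\frac1m+\frac1q$.
So \eqref{young} lowers $\frac1m$ by any fixed amount less than $\frac12-\frac1q$, or to $0$.
Starting from $m=2$, we reach $m=\infty$ in finitely many steps.
\end{proof}

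\section{Unique continuation at infinity}\label{infinity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be given by Proposition \ref{reduce}, and let $|z_0|=R\ge2$ and $\rho\ge4R$.
Cover $B_{3\rho}$ by $O(\rho^2)$ discs of radius $\frac14$.
Then \eqref{compare} and \eqref{upper} give $\norm{w}_{L^2(B_{3\rho})}\le e^{C\Lambda(\rho)}$.
Substituting this and \eqref{compare} into \eqref{3b}, we obtain, for every $N\in\N$,
\begin{equation}\label{final}
1\le e^{C_1\Lambda(\rho)}\Big[(16R)^N\norm{u}_{L^\infty(B_1(z_0))}+(2R/\rho)^N\Big].
\end{equation}
Take $\rho=4R$, and let $N$ be the least integer with $2^{N-1}\ge e^{C_1\Lambda(4R)}$. Then \eqref{final} yields
$$
\norm{u}_{L^\infty(B_1(z_0))}\ge(32R)^{-N}.
$$
Since $N\le CR^\gamma\log R$, this proves \eqref{result}. The last assertion follows because $\gamma\le1$.
\end{proof}

\begin{rem}
If $2<q_1<\infty$, then Lemma \ref{gauge} holds with $\Lambda(r)=(2+r)^\gamma$, as noted in its proof.
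The argument then gives $N\le CR^\gamma$ and $M(R)\ge\exp(-CR^\gamma\log R)$.
If $q_1=2$ and $R\ge4$, take $\rho=R^2$ in \eqref{final}.
Then $e^{C_1\Lambda(\rho)}\le R^C$ and $2R/\rho\le R^{-1/2}$, so $N$ can be chosen independently of $R$, and $M(R)\ge R^{-C}$.
These are the rates in \eqref{real}.
\end{rem}

\begin{rem}
The following example, which plays no part in the proof, explains the choice of solution class when $q_1=2$.
For large $n$, let $L=250n$. Set $\ell(r)=\log r$ for $r\ge e^{-L}$ and $\ell(r)=-2L-L^2/\log r$ for $r<e^{-L}$, so that $\ell\in C^1(0,\infty)$ and $\ell\ge-2L$. The functions
$$
U_n(z)=\frac1n\sum_{\omega^n=1}\big[\ell(|z-\omega|)-\ell(|z-\omega/2|)\big]
$$
belong to $W^{1,2}_\loc$ and are bounded uniformly in $n$.
Outside the $2n$ discs of radius $e^{-L}$ centered at the points $\omega$ and $\omega/2$, $U_n$ equals the harmonic function $\frac1n\log\big|(z^n-1)/(z^n-2^{-n})\big|$.
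Inside each disc, at distance $r$ from the center, the other terms of the sum contribute only $O(n)$ to the gradient, so
$$
|\Delta U_n|=\frac{2L^2}{nr^2|\log r|^3},\qquad|\nabla U_n|\ge\frac{L^2}{2nr|\log r|^2}.
$$
Hence $U_n$ is a weak solution to \eqref{PDE} with the real drift $W=\Delta U_n\nabla U_n/|\nabla U_n|^2$, which is supported in the discs and satisfies $\norm{W}_{L^2}^2\le64\pi n/L<1$.
Since $U_n\to-\log|z|$ locally uniformly in $\{\frac12<|z|<1\}$, we have $\liminf\norm{\nabla U_n}_{L^{t_0}(B_1)}\ge\pi^{1/t_0}>1$.
But $U_n\to0$ uniformly on $\{|z|\ge2\}$, so no uniform lower bound for $M(R)$ holds in this larger class.
\end{rem}

\section{The Carleman estimate}\label{carleman}

\begin{proof}[Proof of Lemma \ref{carl}]
It suffices to treat each component of $f$.
Suppose first that $f$ and $\phi$ are smooth. Set $F=e^{\phi/2}f$ and $D=\dbar-\frac12(\dbar\phi)$, so that $DF=e^{\phi/2}\dbar f$.
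The formal adjoint of $D$ is $D^*=-\partial-\frac12(\partial\phi)$, and $D^*D-DD^*=\partial\dbar\phi=\frac14\Delta\phi$.
Integration by parts gives
$$
\int|\dbar f|^2e^\phi=\norm{DF}_{L^2}^2=\norm{D^*F}_{L^2}^2+\frac14\int|F|^2\Delta\phi\ge\frac14\int|f|^2e^\phi\,\Delta\phi.
$$
In general, apply this to mollifications $f_\eps$ and $\phi_\eps$.
As $\eps\to0$, we have $\phi_\eps\to\phi$ locally uniformly, $\Delta\phi_\eps\to\Delta\phi$ in $L^1_\loc$, $f_\eps\to f$ boundedly almost everywhere, and $\dbar f_\eps\to\dbar f$ in $L^2$.
Both sides therefore converge, and \eqref{carlEst} follows.
\end{proof}

\begin{thebibliography}{LMNN20}

\bibitem[BK05]{BK05}
J. Bourgain and C. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. \textbf{161} (2005), 389--426.

\bibitem[Dav14]{Dav14}
B. Davey, \emph{Some quantitative unique continuation results for eigenfunctions of the magnetic Schr\"odinger operator}, Comm. Partial Differential Equations \textbf{39} (2014), 876--945.

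\bibitem[DKW22]{DKW22}
B. Davey, C. Kenig and J.-N. Wang, \emph{Improved quantitative unique continuation for complex-valued drift equations in the plane}, Forum Math. \textbf{34} (2022), 1641--1661. Statements are quoted from arXiv:2004.00157.

\bibitem[DF90]{DF90}
H. Donnelly and C. Fefferman, \emph{Nodal sets for eigenfunctions of the Laplacian on surfaces}, J. Amer. Math. Soc. \textbf{3} (1990), 333--353.

\bibitem[GT83]{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[H\"or65]{H65}
L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[KSW15]{KSW15}
C. Kenig, L. Silvestre and J.-N. Wang, \emph{On Landis' conjecture in the plane}, Comm. Partial Differential Equations \textbf{40} (2015), 766--789.

\bibitem[KW15]{KW15}
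C. Kenig and J.-N. Wang, \emph{Quantitative uniqueness estimates for second order elliptic equations with unbounded drift}, Math. Res. Lett. \textbf{22} (2015), 1159--1175.

\bibitem[LMNN20]{LMNN}
A. Logunov, E. Malinnikova, N. Nadirashvili and F. Nazarov, \emph{The Landis conjecture on exponential decay}, arXiv:2007.07034.

\bibitem[Mes92]{M92}
V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. \textbf{72} (1992), 343--361.

\bibitem[PZ22]{PZ22}
Y. Pan and Y. Zhang, \emph{Unique continuation for $\bar\partial$ with square-integrable potentials}, arXiv:2203.04346.

\bibitem[PZ26]{PZ26}
Y. Pan and Y. Zhang, \emph{Unique continuation for $\bar\partial u=Vu$ at infinity}, arXiv:2608.22698.

\bibitem[Vek62]{V62}
I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, London, 1962.

\end{thebibliography}

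\end{document}
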